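\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Freezing of genuine multipartite entanglement by dipole-dipole
interaction in good and bad cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The freezing of entanglement by dipole-dipole interaction, previously found
for three atoms sharing one excitation in a bad cavity, is established for any
number $N$ of two level atoms in common or separate cavities, good or bad. It
is proved that, for almost every arrangement of the atoms, a strong
interaction holds the genuine multipartite negativity of a GHZ state at the
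largest possible value. The error bound is explicit and valid at all times,
and the quadratic growth of the lifetime with the interaction is optimal. For
uniform couplings of any fixed strength in one cavity, the lifetime grows in
proportion to $N$. For generic couplings to one cavity, every state of an even
number of atoms is protected from decay, whereas for an odd number exactly one
excitation sector is not. For three atoms this selective decay converts even
fully separable Werner states into genuinely entangled ones.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement shared by many parties underlies quantum networks and precision
measurements, and it is easily destroyed by the environment. It can disappear
in a finite time, which is known as entanglement sudden death (ESD) \cite{Yu}.
Greenberger-Horne-Zeilinger (GHZ) states are particularly fragile, since under
local noise their decay speeds up with the number of particles
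\cite{Aolita,Hegde}. It is therefore useful to know how much protection can be
drawn from an interaction that is already present between the atoms.

Most exact treatments of atoms in a common lossy cavity assume a single
excitation. Two atoms were studied in this way in Ref.~\cite{Maniscalco}, and
their dipole-dipole interaction was included in Ref.~\cite{Li}. Three
interacting atoms in a W state were treated in Ref.~\cite{An}, and any number
of noninteracting atoms in Ref.~\cite{Nour}. The work closest to ours is that
of Khan and Jan \cite{Khan}. They found from plots of the exact solution that
a strong uniform dipole-dipole interaction freezes the tripartite negativity
of the symmetric W state in a bad cavity, while for unequal couplings the
negativity oscillates. Other ways of preserving multipartite entanglement use
detuned cavities \cite{Ali}, auxiliary qubits \cite{Behzadi}, or a storage
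Hamiltonian whose ground state is the GHZ state \cite{Sur}. The underlying
idea that an energy gap suppresses noise is well known
\cite{Facchi,Rey,Marvian}, and general strong coupling theorems make it
rigorous \cite{Burgarth,Eternal}. However, their constants involve the gaps of
the full many-body spectrum, and they leave open which states are protected in
a given model.

In this paper, we remove the restrictions to three atoms, one excitation,
equal couplings and a bad cavity. We prove that the dipole-dipole interaction
freezes the maximal genuine entanglement of $N$ atoms, with a bound that needs
only the eigenvalues of the $N\times N$ matrix of couplings (Theorem~1). For
uniform couplings the interaction need not be strong, because the lifetime
increases linearly with $N$ (Theorem~2). We then find which excitation sectors
are protected, and the answer depends on the parity of $N$ (Theorem~3). This
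yields the evolution of Werner states, whose entanglement rises above its
initial value. To our knowledge these results are new. Finally, we show that
pure W and Dicke states need no interaction at all to avoid ESD.

\section{Theoretical Model}

We take $N\geq3$ two level atoms of frequency $\omega_0$ and $M$ lossy
cavities, each described by a bosonic reservoir initially in the vacuum. In
the rotating wave approximation the Hamiltonian is $H=H_0+H_{int}+H_{dd}$,
with
\begin{align}
H_0&=\omega_0\sum_j\sigma_+^{(j)}\sigma_-^{(j)}
 +\sum_{\mu,k}\omega_k b_{\mu k}^\dagger b_{\mu k},\\
H_{int}&=\sum_{j,\mu}g_{j\mu}\sigma_+^{(j)}\sum_k u_k b_{\mu k}+\mathrm{H.c.},\\
H_{dd}&=\sum_{i<j}K_{ij}\big(\sigma_+^{(i)}\sigma_-^{(j)}
 +\sigma_-^{(i)}\sigma_+^{(j)}\big).
\end{align}
Here $g\neq0$ is a real $N\times M$ matrix and $K$ is a real symmetric matrix
with zero diagonal. For identical parallel dipoles,
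$K_{ij}\propto(1-3\cos^2\theta_{ij})/r_{ij}^3$, where $\theta_{ij}$ is the
angle between the dipoles and their separation $\vec r_{ij}$. The vacuum Rabi
frequency is $R=(\sum g_{j\mu}^2)^{1/2}$. The equations of Ref.~\cite{Khan}
correspond to $N=3$, $M=1$, and one cavity per atom corresponds to a diagonal
$g$. We call the model \emph{uniform} if $M=1$, all $g_{j1}$ equal $g_0$, and
all $K_{ij}$ with $i\neq j$ equal $\kappa\neq0$. The atomic states with $n$
excitations form \emph{sector} $n$, with projector $\Pi_n$.

Each reservoir has the resonant Lorentzian spectral density
\begin{equation}
J(\omega)=\frac{\lambda}{\pi[(\omega-\omega_0)^2+\lambda^2]},\qquad\lambda>0,
\end{equation}
on the whole frequency axis, so that its correlation function is
$e^{-\lambda|t|}$. Good and bad cavities have $R\gg\lambda$ and $R\ll\lambda$.
Such a reservoir gives exactly the same atomic dynamics as one damped
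pseudomode $b_\mu$, for any number of excitations \cite{Garraway,Tamascelli}.
In the frame rotating at $\omega_0$, the state of the atoms and pseudomodes
obeys
\begin{gather}
\dot\varrho=-i(\cH\varrho-\varrho\cH^\dagger)
 +2\lambda\sum_\mu b_\mu\varrho b_\mu^\dagger,\label{master}\\
\cH=H_{dd}+V+V^\dagger-i\lambda\nu,\qquad
V=\sum_{j,\mu}g_{j\mu}\sigma_-^{(j)}b_\mu^\dagger,\qquad
\nu=\sum_\mu b_\mu^\dagger b_\mu .
\end{gather}
The operator $\cH$ conserves the total number of excitations, so all spaces
below are finite dimensional. In the occupation basis it equals its transpose.
It also satisfies
\begin{equation}
-\mathrm{Im}\,\bra{x}\cH\ket{x}=\lambda\|x\|_\nu^2,\qquad
\|x\|_\nu^2\equiv\bra{x}\nu\ket{x}.\label{diss}
\end{equation}
Let $P_k$ project on states with $k$ photons and let $Q=1-P_0$. By
Eq.~(\ref{diss}), $\|e^{-i\cH t}\|\leq1$ for $t\geq0$. For every real $E$, the
operator $B_E=Q(\cH-E)Q$ is invertible on the range of $Q$, with
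$\|B_E^{-1}\|\leq1/\lambda$.

Expanding Eq.~(\ref{master}) in its last term and tracing out the pseudomodes
gives the atomic density matrix
\begin{equation}
\rho(t)=A(t)\rho(0)A(t)^\dagger+\rho'(t),\qquad
A(t)=P_0e^{-i\cH t}P_0,\qquad \rho'(t)\geq0.\label{rho}
\end{equation}
The part $\rho'$ collects the terms in which a photon is present or has been
lost. If $\rho(0)$ has at most $n$ excitations, then $\rho'$ has at most $n-1$.

For the limit of strong interaction we write $K=\kappa K_0$ and
$H_{dd}=\kappa D$, and let $\kappa\to\infty$ with $K_0$, $g$ and $\lambda$
fixed. We shall use the following case of Theorem~1 of Ref.~\cite{Burgarth}.
If a matrix $G$ is anti-Hermitian and $\bar G'$ is the block diagonal part of
a matrix $G'$ with respect to the eigenspaces of $G$, then
\begin{equation}
e^{t(\kappa G+G')}=e^{t\kappa G}e^{t\bar G'}+O(1/\kappa)\label{avg}
\end{equation}
on bounded time intervals. Applied to $\cH$ or to Eq.~(\ref{master}), this
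replaces $V$ by the part $\bar V$ that connects equal eigenvalues of $D$.

For a cut that separates a set $\Omega$ of atoms from the rest, the negativity
$\cN_\Omega$ is the sum of the moduli of the negative eigenvalues of the
partial transpose \cite{Vidal}. A state is genuinely entangled if it is not
biseparable, that is, not a mixture of states each separable across some cut.
We measure this by the genuine negativity \cite{Jungnitsch,Hofmann},
\begin{equation}
\cN_g(\rho)=\min\Big\{\sum_\Omega\cN_\Omega(\rho_\Omega):\
\rho=\sum_\Omega\rho_\Omega,\ \rho_\Omega\geq0\Big\}.\label{Ng}
\end{equation}
It vanishes on biseparable states, and $\cN_g\leq\cN_j\leq1/2$ for each single
atom $j$. It is continuous, as is seen by writing
$\rho_\Omega=\rho^{1/2}O_\Omega\rho^{1/2}$ and minimizing over the compact set
$O_\Omega\geq0$, $\sum O_\Omega=1$. For three atoms it is a lower bound on the
tripartite negativity $\cN^{(3)}=(\cN_1\cN_2\cN_3)^{1/3}$ used in
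Ref.~\cite{Khan}.

\section{Analysis and discussion}

For unequal couplings the W state is not an eigenstate of $H_{dd}$, so its
entanglement changes even without a cavity. In contrast, every $H_{dd}$
annihilates the GHZ state
\begin{equation}
\ket{\Phi}=\big(\ket{0\cdots0}+\ket{1\cdots1}\big)/\sqrt2 ,
\end{equation}
which has the maximal value $\cN_g=1/2$. Its decay is governed by the
amplitude $a(t)=\bra{1\cdots1}A(t)\ket{1\cdots1}$. The first emitted photon
leaves one atom in the ground state, and this hole hops with the matrix $K$.
The relevant energy is therefore
\begin{equation}
\Delta=\min\{|e|:\ Kv=ev\ \text{for some }v\text{ with }v^Tg\neq0\}.
\end{equation}
The three theorems of this section are proved in the Appendix.

\begin{theorem}
Suppose that $\Delta>0$ and
\begin{equation}
\epsilon\equiv\frac{2R}{\Delta}\Big(1+\frac{\sqrt2R}{\lambda}\Big)\leq1 .
\end{equation}
Then there are real numbers $E$ and $\gamma$ such that, for all $t\geq0$,
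\begin{equation}
\big|a(t)-e^{-iEt-\gamma t}\big|\leq4\gamma/\lambda,\label{law}
\end{equation}
where
\begin{equation}
\frac{\lambda R^2}{(\|K\|+\lambda+3R)^2}\leq\gamma\leq\lambda\epsilon^2 .
\label{rate}
\end{equation}
For the initial state $\ket\Phi$, with $\delta=1-|a(t)|$ and any atom $j$,
\begin{equation}
\frac12-\delta\leq\cN_g(\rho(t))\leq\cN_j(\rho(t))\leq\frac12-\frac{\delta^2}{4}.
\label{sandwich}
\end{equation}
In particular,
\begin{equation}
\cN_g(\rho(t))\geq\frac12-\epsilon^2(4+\lambda t).\label{main}
\end{equation}
\end{theorem}

The numbers of atoms and cavities enter Eq.~(\ref{main}) only through $R$ and
$\Delta$. Freezing sets in for $\Delta\gg R$ in a bad cavity and for
$\Delta\gg R^2/\lambda$ in a good one. It does not rely on a dark state, since
with one cavity per atom only the ground state is dark. The condition
$\Delta>0$ holds whenever $\det K\neq0$. This is true for almost all positions
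of parallel dipoles (see the Appendix), and for three atoms it only requires
$K_{12}K_{23}K_{13}\neq0$.

As an example, take the parameters at which freezing was seen in
Ref.~\cite{Khan}, namely the uniform model with $N=3$, $\lambda=1$, $R=0.1$
and $\kappa=20$. Then $\Delta=40$ and $\epsilon^2<3.3\times10^{-5}$. Up to
$t=850$ the genuine negativity stays above $\sqrt2/3$, the value with which
the W state starts. For the unequal couplings $(10,15,20)$ of that paper, the
eigenvalues of $K$ solve $x^3-725x-6000=0$. Hence $\Delta>9$ and
$\epsilon^2<6.5\times10^{-4}$, however $R$ is distributed among the atoms.

The time scale and the condition $\Delta>0$ are both sharp. By
Eqs.~(\ref{law}) and (\ref{sandwich}), for small $\epsilon$ a fixed amount of
entanglement has been lost at $t=1/\gamma$, and by Eq.~(\ref{rate}) this time
is exactly of order $\kappa^2$. If $D$ has no zero eigenvalue in sector $N-2$,
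as for three atoms with $\det K\neq0$, the Appendix also gives the constant,
\begin{equation}
\gamma=\lambda\sum_{j,\mu}(K^{-1}g)_{j\mu}^2\,[1+o(1)],\qquad\kappa\to\infty,
\label{exact}
\end{equation}
where $K$ is inverted on its range. If instead $\Delta=0$, Eq.~(\ref{avg})
gives $a(t)\to1-ct^2+O(t^3)$ with $2c=\|\bar V\ket{1\cdots1}\ket0\|^2>0$.
Equation~(\ref{sandwich}) holds for all couplings, so the entanglement then
decays however large $\kappa$ is.

We next keep the interaction fixed and increase the number of atoms.

\begin{theorem}
In the uniform model with fixed $g_0$, $\kappa$ and $\lambda$,
Eqs.~(\ref{law}) and (\ref{sandwich}) hold for all sufficiently large $N$ with
\begin{equation}
\gamma=\frac{\lambda g_0^2}{\kappa^2N}\big[1+O(N^{-1/2})\big].\label{largeN}
\end{equation}
\end{theorem}

Without the interaction, the same amplitude decays in the Markovian limit at
the familiar rate $Ng_0^2/\lambda$ \cite{Gross}. The interaction thus reverses
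the dependence on $N$, and $\cN_g\to1/2$ for all $t=o(N)$. The reason is that
the coupling to the cavity grows as $\sqrt N$, while the energy of the
symmetric hole grows as $N$.

We now turn to arbitrary initial states. Sector $n$ is called
\emph{nonresonant} if $D$ has no eigenvalue common to sectors $n$ and $n-1$.
Sector $0$ counts as nonresonant.

\begin{theorem}
(a) There are a constant $C$ and a Hermitian operator $Z$, which commutes with
$D$ and all $\Pi_n$, with the following property. For all $\kappa\geq1$ and
$t\geq0$, every $\rho(0)$ supported on the sum of the nonresonant sectors
satisfies
\begin{equation}
\big\|\rho(t)-e^{-iht}\rho(0)e^{iht}\big\|_1\leq
\frac{C(1+t)}{\kappa^2},\qquad h=\kappa D+\frac{Z}{\kappa}.\label{all}
\end{equation}

(b) For almost all $K_0$, and in the uniform model, every sector with
$n\neq(N+1)/2$ is nonresonant. For even $N$ this also holds for almost all
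positions of parallel dipoles.

(c) Let $N$ be odd and $n_c=(N+1)/2$. Sector $n_c$ is resonant for every
$K_0$. For $M=1$ and almost all $(K_0,g)$, and in the uniform model,
$\Pi_{n_c}$ evolves into $\Pi_{n_c-1}+o(1)$ in the limit
\begin{equation}
\kappa\to\infty,\qquad t\to\infty,\qquad t/\kappa^2\to0 .\label{window}
\end{equation}
\end{theorem}

For even $N$ and generic couplings, the whole $2^N$ dimensional space thus
evolves unitarily for $t\ll\kappa^2$, and every state that commutes with $h$
is frozen. For odd $N$ the central sector is the only exception. Flipping all
atoms exchanges it with the sector below and leaves $H_{dd}$ unchanged, so the
interaction cannot detune that transition. In the uniform model this is the
zero of the well known frequency chirp along the Dicke ladder \cite{Gross}. In
that model the expression for $Z$ in the Appendix gives
\begin{equation}
h=\kappa\Big(S^2-S_z^2-\frac N2\Big)-\frac{g_0^2}{\kappa}\,
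\frac{S_+S_-}{2S_z-1}\qquad(S_z\neq\tfrac12),
\end{equation}
where $\vec S$ is the total spin. Every Dicke state with $n\neq n_c$ is
therefore frozen. The finding of Ref.~\cite{Khan} is the case $N=3$, $n=1$,
and it fails for the equally entangled state with $n=2$.

The exceptional sector matters for mixed states. Take three atoms in one
cavity, prepared in the Werner state
\begin{equation}
\rho(0)=p\ket\Psi\bra\Psi+qI,\qquad q=(1-p)/8,\qquad 0<p<1 .
\end{equation}
In Ref.~\cite{Khan} the term $qI$ is held fixed in time. That describes noise
added after the evolution, since the identity is not stationary at zero
temperature. Let $\Psi$ be the GHZ state, with generic or uniform couplings,
or the W state, with uniform couplings. By Theorem~3 and linearity, in the
limit (\ref{window}) the state becomes
\begin{equation}
\rho_*=p\ket\Psi\bra\Psi+q(\Pi_0+2\Pi_1+\Pi_3),
\end{equation}
up to a local phase rotation. The negativities, evaluated in the Appendix,
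change as follows:
\begin{align}
\text{GHZ:}\qquad\cN_g&=\max\Big\{0,\frac p2-3q\Big\}
 \ \longrightarrow\ \sqrt{\frac{p^2}{4}+9q^2}-3q,\label{wg}\\
\text{W:}\qquad\cN^{(3)}&=\max\Big\{0,\frac{\sqrt2p}{3}-q\Big\}
 \ \longrightarrow\ \sqrt{\frac{2p^2}{9}+\frac{q^2}{4}}-\frac q2 .\label{ww}
\end{align}
Both final values are positive and strictly larger than the initial ones. The
initial GHZ mixture is fully separable for $p\leq1/5$ \cite{Dur}, and yet it
becomes genuinely entangled. It commutes with $H_{dd}$, so the interaction
alone would leave it unchanged. The gain comes from the cavity, which empties
sector $2$ while the coherence is protected.

Finally, we consider ESD. Its absence for W states under independent damping
is known \cite{Aolita,Xie}. Local filtering, which is also used to improve
entanglement witnesses \cite{Campbell}, extends it to the present model.

\begin{proposition}
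Suppose that $\rho(0)$ has at most $n$ excitations and that
$\Pi_n\rho(0)\Pi_n=\ket\vartheta\bra\vartheta$, where $\vartheta$ is entangled
across every cut. For any $K$, $g$ and $\lambda$, the state $\rho(t)$ is
genuinely entangled at all but finitely many times in each bounded interval.
\end{proposition}

To prove this, note that $f_x=\sum_l x^{n-l}\Pi_l$ is a product of single atom
operators. By Eq.~(\ref{rho}), $f_x\rho(t)f_x$ tends to
$A(t)\ket\vartheta\bra\vartheta A(t)^\dagger$ as $x\to0$. Unnormalized
biseparable states form a closed cone that is invariant under such filters. If
$\rho(t)$ is biseparable, $A(t)\vartheta$ is therefore zero or a product
across some cut. For each cut, some $2\times2$ minor of the coefficient matrix
of $A(t)\vartheta$ is nonzero at $t=0$. This minor is an entire function of
$t$, so its zeros are isolated, which completes the proof.

The zeros of the negativity found in Ref.~\cite{Khan} for the pure W state at
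$K=0$ are thus isolated instants. For such states the interaction controls how
much entanglement survives, but it is not needed to prevent ESD.

\section{Conclusion}

We have proved that dipole-dipole interaction freezes maximal genuine
entanglement for any number of atoms, in almost any geometry, and in good as
well as bad cavities. The lifetime is quadratic in the interaction and, for
uniform couplings, linear in the number of atoms. For generic couplings the
protection extends to all states when $N$ is even and to all but one sector
when $N$ is odd. The decay of that sector increases the entanglement of three
atom Werner states.

These results assume that the rotating wave approximation and the Lorentzian
line shape remain valid at the shifted transition frequencies. Emission into
free space is not included and would set a separate limit on the lifetime. The
constant $C$ in Theorem~3 depends on $N$, $K_0$, $g$ and $\lambda$. Uniform
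coupling of many atoms, as in Theorem~2, requires a mediated exchange
interaction, such as that of Ref.~\cite{Norcia}, in place of static dipoles.

\section{Appendix}

\emph{An exponential law for all times.} We work with $N$ excitations in
total. Let $\psi=\ket{1\cdots1}\ket0$, which spans the range of $P_0$ there,
and let $v=V\psi$, so that $\cH\psi=v$ and $\|v\|=R$. For real $E$ define
\begin{equation}
\chi=-B_E^{-1}v,\qquad\Sigma(E)=v^T\chi .
\end{equation}
We claim that
\begin{equation}
E=\mathrm{Re}\,\Sigma(E)\quad\text{implies Eq.~(\ref{law}) with}\quad
\gamma=\lambda\|\chi\|_\nu^2 .\label{claim}
\end{equation}
The use of an approximate eigenvector to obtain such a law is in the spirit of
resonance theory \cite{Hunziker,King}.

Put $\varphi=\psi+\chi$. Then $(\cH-E)\varphi=(\Sigma-E)\psi$. The number
$\Sigma-E$ is imaginary, and Eq.~(\ref{diss}) applied to $\varphi$ shows that
it equals $-i\gamma$. The matrix $U=e^{-i(\cH-E)t}$ is a symmetric
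contraction, and $\dot U\varphi=-\gamma U\psi$. Define
\begin{equation}
x=\chi^TU\chi,\qquad y=\chi^TU\varphi,\qquad z=\psi^TU\varphi .
\end{equation}
By symmetry, $\psi^TU\chi=\chi^TU\psi=y-x$. Hence $e^{iEt}a=z-(y-x)$, and
\begin{equation}
\dot y=-\gamma y+\gamma x,\qquad\dot z=-\gamma z+\gamma(y-x),
\end{equation}
with $y(0)=\chi^T\chi$ and $z(0)=1$. Since $|x|\leq\|\chi\|^2$, the first
equation gives $|y|\leq\|\chi\|^2$ for all $t$. The second then gives
$|z-e^{-\gamma t}|\leq2\|\chi\|^2$. Therefore
$|e^{iEt}a-e^{-\gamma t}|\leq4\|\chi\|^2\leq4\gamma/\lambda$, which proves
(\ref{claim}).

\emph{Proof of Theorem 1.} A state with one hole and one photon is an
$N\times M$ array $\xi$. On it $H_{dd}$ acts as $\xi\mapsto K\xi$, and $v$ is
the array $g$. We have
\begin{equation}
\|V\xi\|\leq2R\|\xi\| .\label{V2}
\end{equation}
Indeed, if holes were bosons, $V\xi$ would be obtained from $g\otimes\xi$ by
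forming a two boson state of the holes and another of the photons. Each of
these maps has norm $\sqrt2$. Discarding the terms with two holes on one atom
cannot increase the norm.

Let $|E|\leq\Delta/2$ and $Y=-(K-E-i\lambda)^{-1}g$, so that
$\|Y\|\leq2R/\Delta$. Since $B_EY=-v+VY$, the difference $\zeta=\chi-Y$ obeys
$B_E\zeta=-VY$. The right side has two photons, so Eqs.~(\ref{diss}) and
(\ref{V2}) give
\begin{equation}
\lambda\|\zeta\|_\nu^2\leq2R\|Y\|\,\|P_2\zeta\|
\leq\sqrt2R\|Y\|\,\|\zeta\|_\nu .\label{zeta}
\end{equation}
Thus $\|\chi\|\leq\|\chi\|_\nu\leq(1+\sqrt2R/\lambda)\|Y\|\leq\epsilon$, and
$|\Sigma(E)|\leq R\epsilon\leq R\leq\Delta/2$. The continuous function
$\mathrm{Re}\,\Sigma$ maps $[-\Delta/2,\Delta/2]$ into itself. It therefore
has a fixed point $E$, and $|E|\leq R$. Now (\ref{claim}) gives
Eq.~(\ref{law}) with $\gamma\leq\lambda\epsilon^2$. The one photon part of
$B_E\chi=-v$ reads
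\begin{equation}
(K-E-i\lambda)P_1\chi+V^\dagger P_2\chi=-g .
\end{equation}
It implies $R\leq(\|K\|+\lambda+3R)\|\chi\|$, which gives the lower bound in
Eq.~(\ref{rate}).

For the GHZ state, Eq.~(\ref{rho}) becomes $\rho=\ket w\bra w+\rho'$, where
$w=(\ket{0\cdots0}+a\ket{1\cdots1})/\sqrt2$ and $\Tr\rho'=(1-|a|^2)/2$. A
local phase rotation makes $a\geq0$. Every partial transpose of
$\ket\Phi\bra\Phi$ across a cut has operator norm $1/2$. Hence
$\bra\Phi\rho_\Omega\ket\Phi\leq\frac12\Tr\rho_\Omega+\cN_\Omega(\rho_\Omega)$
for $\rho_\Omega\geq0$. Summing over $\Omega$ gives the fidelity bound of
Ref.~\cite{Hofmann}, and so
\begin{equation}
\cN_g\geq\bra\Phi\rho\ket\Phi-\frac12\geq\frac{(1+|a|)^2}{4}-\frac12
\geq\frac12-\delta .
\end{equation}
Convexity gives $\cN_j\leq|a|/2+(1-|a|^2)/4=1/2-\delta^2/4$. This proves
Eq.~(\ref{sandwich}) for all couplings. Equation~(\ref{main}) follows from
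$\delta\leq\gamma t+4\gamma/\lambda$.

To obtain Eq.~(\ref{exact}), use the two photon part of $B_E\chi=-v$,
\begin{equation}
(\kappa D-E-2i\lambda)P_2\chi=-VP_1\chi-V^\dagger P_3\chi=O(1/\kappa).
\end{equation}
If $D$ is invertible in sector $N-2$, then $P_2\zeta=P_2\chi=O(\kappa^{-2})$.
The first inequality in Eq.~(\ref{zeta}) gives
$\|\zeta\|_\nu=O(\kappa^{-3/2})$. Since $Y=-K^{-1}g+O(\kappa^{-2})$,
Eq.~(\ref{exact}) follows.

\emph{Proof of Theorem 2.} By permutation symmetry, $\chi$ lies in the span of
the states $\ket k$, $1\leq k\leq N$, that consist of $k$ photons and the
Dicke state with $k$ holes. There $B_E$ is tridiagonal, with
\begin{equation}
\bra kB_E\ket k=\kappa k(N-k)-E-i\lambda k,\qquad
v_k\equiv\bra kV\ket{k-1}=g_0k\sqrt{N-k+1},
\end{equation}
and $v=v_1\ket1$. All estimates below are uniform for
$|E|\leq g_0^2/|\kappa|+\lambda$. Let $Y$ now solve $B_EY=-v$ truncated to
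$k\leq3$. In this $3\times3$ system the diagonal entries are of order $N$ and
the others are $O(\sqrt N)$. The Neumann series gives
\begin{equation}
Y_1=-\frac{g_0}{\kappa\sqrt N}[1+O(N^{-1})],\qquad
Y_2=O(N^{-1}),\qquad Y_3=O(N^{-3/2}).
\end{equation}
In the full space $B_E(\chi-Y)=-v_4Y_3\ket4=O(N^{-1})$. By Eq.~(\ref{diss}),
$\|\chi-Y\|_\nu=O(N^{-1})$. Thus
$\Sigma(E)=v_1\chi_1=-g_0^2/\kappa+O(N^{-1/2})$, and for large $N$ its real
part has a fixed point in the stated interval. Now (\ref{claim}) gives
Eq.~(\ref{law}) with the rate (\ref{largeN}).

\emph{Proof of Theorem 3(a).} Sector $0$ is stationary. Fix a nonresonant
$n\geq1$ and work with $n$ excitations in total. Let $e$ be an eigenvalue of
$D$ in sector $n$, and let $\pi_e\leq P_0$ be its eigenprojector. By
assumption, $D-e$ is invertible on the range of $P_1$. Put
\begin{equation}
X_e=-B_{\kappa e}^{-1}V\pi_e,\qquad
Y_e=-[\kappa(D-e)-i\lambda]^{-1}V\pi_e=O(1/\kappa).
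\end{equation}
As before, $X_e=Y_e-B_{\kappa e}^{-1}VY_e=O(1/\kappa)$. The one photon part of
$B_{\kappa e}X_e=-V\pi_e$ then gives
$P_1X_e=-\kappa^{-1}(D-e)^{-1}V\pi_e+O(\kappa^{-2})$. Consequently
\begin{equation}
(\cH-\kappa e)(\pi_e+X_e)=V^\dagger P_1X_e=\frac{W_e}{\kappa}+O(\kappa^{-2}),
\qquad W_e=-V^\dagger(D-e)^{-1}V\pi_e .
\end{equation}
Adding $X'_e=-\kappa^{-2}(D-e)^{-1}(P_0-\pi_e)W_e$ to $\pi_e+X_e$ replaces
$W_e$ by $\pi_eW_e$ on the right side, up to $O(\kappa^{-2})$. Define
\begin{equation}
Z=\sum_e\pi_eW_e,\qquad X=\sum_eX_e,\qquad T=P_0+X+\sum_eX'_e .
\end{equation}
The operator $Z$ is Hermitian and commutes with $D$, and
$\cH T-Th=O(\kappa^{-2})$. Both evolutions are contractions, so Duhamel's
formula gives $e^{-i\cH t}T=Te^{-iht}+O(t/\kappa^2)$. With
$\eta=(1+t)/\kappa^2$, this means
\begin{equation}
e^{-i\cH t}P_0=P_0e^{-iht}+Xe^{-iht}-e^{-i\cH t}X+O(\eta).\label{duh}
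\end{equation}
Multiplying on the left by $Q$ gives
$\|Qe^{-i\cH t}P_0\|=O(\kappa^{-1}+\eta)$. The transpose $P_0e^{-i\cH t}Q$ has
the same norm. Multiplying Eq.~(\ref{duh}) on the left by $P_0$ and using
$X=QX=O(1/\kappa)$, we find $A(t)=e^{-iht}+O(\eta)$. This holds in every
nonresonant sector. The first term of Eq.~(\ref{rho}) is therefore within
$O(\eta)$ of $e^{-iht}\rho(0)e^{iht}$ in trace norm. The positive remainder
$\rho'$ then has trace $O(\eta)$, which proves Eq.~(\ref{all}).

\emph{Proof of Theorem 3(b).} In the uniform model $D=S^2-S_z^2-N/2$. Put
$m=n-N/2$. A common eigenvalue of sectors $n$ and $n-1$ requires spins
$s\geq|m|$ and $s'\geq|m-1|$, with $s-s'$ an integer, such that
\begin{equation}
s(s+1)-s'(s'+1)=2m-1 .
\end{equation}
If $m>1/2$, then $s\geq s'+1$ and the left side is at least $2(s'+1)\geq2m$.
If $m<1/2$, then $s'\geq s+1$ and it is at most $-2(s+1)\leq2m-2$. Both are
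impossible. For $n\neq(N+1)/2$, the resultant of the characteristic
polynomials of $D$ in the two sectors is thus a nonzero polynomial in $K_0$.
It vanishes only on a set of measure zero.

For parallel dipoles, the resultants and $\det K$ are real analytic on the
connected set of configurations of $N$ distinct points in space. Each is
nonzero almost everywhere once it is nonzero somewhere. For even $N$, arrange
the atoms in pairs with couplings $3^l$, $l=1,\dots,N/2$, and move the pairs
far apart. In the limit $\det K\neq0$, and the energies are $\sum_lc_l3^l$.
Here $c_l=\pm1$ if pair $l$ holds one excitation, and $c_l=0$ otherwise. The
energy determines all $c_l$ and hence the parity of $n$, so no resultant
vanishes. By continuity the same is true at large finite distances. For odd
$N$, distant pairs and one triangle with nonzero couplings give
$\det K\neq0$.

\emph{Proof of Theorem 3(c).} The flip $F=\prod_j\sigma_x^{(j)}$ commutes with
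$D$ and exchanges sectors $n_c$ and $n_c-1$, so their spectra coincide. For
$M=1$ write $V=Lb^\dagger$ and $\bar V=\bar Lb^\dagger$. We first show that
$\bar L$ is generically invertible between these sectors.

The operator $\Gamma=FL$ is real and symmetric on sector $n_c$. Its block
diagonal part with respect to $D$ is $\bar\Gamma=F\bar L$. In the uniform
model the eigenspaces of $D$ in this sector are labeled by the total spin $s$.
Since $L=g_0S_-$ and $F=i^Ne^{-i\pi S_x}$, the operator $\Gamma$ acts on each
of them as a scalar $\pm g_0(s+1/2)$. For $(K_0,g)$ near the uniform point,
each eigenspace of $D$ is close to a subspace of one of these spin spaces. The
quadratic form of $\Gamma$ is then definite on it, so $\bar\Gamma$ is
invertible on an open set of couplings.

Now let $\mathcal D=[D,\,\cdot\,]$ act on the operators of sector $n_c$. Write
$\det(x-\mathcal D)=x^df(x)$, where $f(0)$ is a nonzero polynomial in $K_0$.
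Wherever $f(0)\neq0$, the projector on the kernel of $\mathcal D$ is
$f(\mathcal D)/f(0)$, so $\bar\Gamma=f(\mathcal D)\Gamma/f(0)$. The polynomial
$\det[f(\mathcal D)\Gamma]$ in $(K_0,g)$ is nonzero somewhere in the open set
just found. Hence $\bar\Gamma$ is invertible almost everywhere.

By part (b), we may also assume that $\bar L$ vanishes on all other sectors.
Take a singular value decomposition $\bar L\ket{\alpha_l}=s_l\ket{\beta_l}$,
with $s_l>0$ and orthonormal bases of sectors $n_c$ and $n_c-1$. In the
averaged master equation, $\ket{\alpha_l}\ket0$ couples only to
$\ket{\beta_l}\ket1$. The eigenvalues of this block,
$-i\lambda/2\pm(s_l^2-\lambda^2/4)^{1/2}$, have negative imaginary parts. Loss
of the photon leads to the stationary state $\ket{\beta_l}\ket0$. The averaged
evolution therefore takes $\Pi_{n_c}P_0$ to $\Pi_{n_c-1}P_0$ as $t\to\infty$.

Given $\varepsilon>0$, choose a time $\tau$ at which this limit is reached to
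within $\varepsilon$ in trace norm. The limit commutes with $D$. By
Eq.~(\ref{avg}), the exact solution at time $\tau$ is within $2\varepsilon$ of
it for large $\kappa$. The later evolution does not increase trace distances,
and by part (a) it changes $\Pi_{n_c-1}$ by $O((1+t)/\kappa^2)$. Since
$\varepsilon$ is arbitrary, part (c) follows.

\emph{Negativities of the Werner states.} Let $\ket{1_j}$ be the three atom
state with only atom $j$ excited. For any $\tilde\rho\geq0$, take the
expectation of $\tilde\rho^{T_j}$ in the unit vector
$\cos\theta\ket{1_j}-\sin\theta\,F\ket{1_j}$. This gives
\begin{equation}
\cN_j(\tilde\rho)\geq\sin2\theta\,\mathrm{Re}\bra{000}\tilde\rho\ket{111}
-\cos^2\theta\,\Tr\Pi_1\tilde\rho-\sin^2\theta\,\Tr\Pi_2\tilde\rho .
\end{equation}
The right side is linear in $\tilde\rho$ and independent of $j$, so it is also
a lower bound on $\cN_g$. For $\rho_*$ with $\Psi=\Phi$ it equals
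$(p/2)\sin2\theta-6q\cos^2\theta$, whose maximum is the final value in
Eq.~(\ref{wg}). This value is attained in Eq.~(\ref{Ng}) by
\begin{equation}
\rho_j=\tfrac13\big[p\ket\Phi\bra\Phi+q(\Pi_0+\Pi_3)\big]+2q\ket{1_j}\bra{1_j},
\qquad\cN_j(\rho_j)=\sqrt{q^2+p^2/36}-q .
\end{equation}
The initial value follows from Corollary~7 of Ref.~\cite{Hofmann}. It states
that for GHZ diagonal states $\cN_g$ is the excess, if any, of the largest GHZ
fidelity over $1/2$.

For the W state, the partial transpose on atom $1$ is positive apart from the
block spanned by $\ket{000}$ and $(\ket{110}+\ket{101})/\sqrt2$. The off
diagonal entry of this block is $\sqrt2p/3$. Its diagonal is $(q,q)$ for
$\rho(0)$ and $(q,0)$ for $\rho_*$. The lower eigenvalue, together with
permutation symmetry, gives Eq.~(\ref{ww}).

\end{document}
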